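\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\s{\mathfrak{s}}
\def\G{\mathbf{G}}
\def\Sp{\mathbf{Sp}}
\def\SU{\mathbf{SU}}
\def\Spin{\mathbf{Spin}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\S{\mathrm{Sym}}
\def\pr{\mathrm{pr}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\proof{\noindent\textbf{Proof:}\quad}
\def\qed{\ensuremath{\hfill\Box}\medskip}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\begin{document}
\title{Elliptic Generalized Gradients in Special Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 An injectively elliptic generalized gradient has a finite dimensional kernel on compact manifolds, and its solutions satisfy a refined Kato inequality. For the structure group $\Spin(n)$ these gradients were determined by Branson. In this article we determine them for all other irreducible, non--symmetric holonomy groups and all highest weights. In the quaternionic K\"ahler and the exceptional holonomies the answer depends on inequalities between the coefficients of the highest weight, and in one case on their parity. The main tool is the recursion formula of Semmelmann and Weingart, applied to compositions of gradients between different bundles.
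\end{abstract}
\tableofcontents

\section{Introduction}
Generalized gradients, the irreducible components of a covariant derivative, are the building blocks of the natural first order operators of Riemannian geometry. If the symbol of a gradient is injective, then its kernel is finite dimensional on compact manifolds, and its solutions satisfy a refined Kato inequality $|d|\psi||\leq\kappa|\nabla\psi|$ with $\kappa<1$ \cite{cgh}. Such inequalities have been used for subharmonicity and decay estimates since the work of Stein and Weiss \cite{stw}. It is therefore a basic question which gradients are injectively elliptic.

The gradient belonging to the Cartan summand always is \cite{stw,kopwz}. For the structure group $\Spin(n)$ Branson \cite{branson} showed that a bundle carries at most one more. This is the self--gradient of a half--integral bundle in odd dimensions, and the gradient lowering the absolute value of the last entry of the highest weight in even dimensions. Pilca \cite{pilca} reproved his classification up to one case, with a view to the same problem for subgroups of the orthogonal group. To our knowledge the question has remained open for $\Sp(1)\Sp(n)$, $\G_2$ and $\Spin(7)$. For these groups the restriction of a representation to the isotropy group of a tangent vector has arbitrarily large multiplicities, so that Schur's Lemma no longer reduces a symbol to a list of scalars.

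In this article we answer the question for all of these groups. The result is Theorem \ref{main}. Besides the Cartan gradient there are three families of elliptic gradients in quaternionic K\"ahler holonomy and two in each of the exceptional holonomies. One of the families for $\G_2$ consists of self--gradients, which are elliptic exactly if both coefficients of the highest weight are odd.

Our method comes from the Weitzenb\"ock machine of Semmelmann and Weingart \cite{machine}. They describe the Weitzenb\"ock formulas with a pure curvature term as the $(-1)$--eigenvectors of the twist $\tau$ of $T\otimes T\otimes V$, and they control $\tau$ by a relation with the conformal weight operator $B$. They apply this relation to the summands of $T\otimes T\otimes V$ isomorphic to $V$. Our starting point is that on the other summands it yields commutation rules for symbols. These rules let us move a vector in the kernel of one symbol through a chain of representations, until it is annihilated by so many symbols that a Weitzenb\"ock formula forces it to vanish. The self--gradients of $\G_2$ need a different argument: we reduce the Bochner identity of \cite{machine} modulo $2$.

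Some of the ingredients have well--known relatives. The use of Weitzenb\"ock formulas to constrain the norms of symbols goes back to \cite{cgh}, and highest weight vectors are used to disprove ellipticity in \cite{kopwz}. Our commutation rules resemble Young's seminormal form, see \cite{nazarov}, and the proof of Proposition \ref{lower} is an argument with step operators in the sense of Mickelsson \cite{mickelsson}. The K\"ahler case is elementary and is included for completeness; see \cite{homma,cz} for K\"ahlerian gradients and Kato inequalities. Finally we point out two things which are not done here. Branson also classifies the elliptic \emph{sums} of gradients, and \cite{cgh} computes optimal Kato constants. We do not solve either of these problems in special holonomy.

\section{The Symbols of Generalized Gradients}
Let $G$ be one of the holonomy groups below, or its universal cover, and let $T$ be the complexified holonomy representation. For an irreducible representation $V_\l$ of highest weight $\l$ we have $T\otimes V_\l=\bigoplus V_{\l+\e}$, where $\e$ runs over the \emph{relevant} weights of $T$. A weight $\e\neq0$ is relevant if and only if $\l+\e$ is dominant. The gradient $T_\e=\pr_\e\circ\nabla$ has the symbol
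$$
 \sigma_\e(\xi):\;V_\l\longrightarrow V_{\l+\e},\qquad v\longmapsto\pr_\e(\xi\otimes v)\,.
$$
We put $\sigma_\e=0$ if $\e$ is not relevant. We call $T_\e$ \emph{elliptic} if $\sigma_\e(\xi)$ is injective for all real $\xi\neq0$. As $G$ is transitive on the unit sphere, one real vector $\xi$ suffices, and we mostly drop it from the notation. The symbols are equivariant under the isotropy group $G_\xi$.

We label weights and gradients as follows.
\begin{itemize}
\item For $\mathbf U(n)$ and for $\SU(n)$, $n\geq3$, the weights of $T$ are $\pm\e_1,\ldots,\pm\e_n$.
\item For $\Sp(1)\Sp(n)$, $n\geq2$, we have $T=H\otimes E$. The irreducible representations are $\S^kH\otimes E_\l$ with $\l_1\geq\ldots\geq\l_n\geq0$, and $T_{(s,\pm j)}$ with $s=\pm$ maps to $\S^{k+s}H\otimes E_{\l\pm\e_j}$. For $\Sp(n)$ the factor $H$ is trivial, and $T_{\pm\e_j}$ denotes the gradient to the isotypical summand $\C^2\otimes E_{\l\pm\e_j}$. Its symbol is that of $T_{(+,\pm j)}$ for $k=0$.
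\item For $\G_2$ we write $\l=(a,b)$ in fundamental weights, with $T=V_{(1,0)}$. The weights of $T$ are $0$ and $\pm\e_j$ with $\e_1=(1,0)$, $\e_2=(-1,1)$, $\e_3=(2,-1)$. The weight $0$ is relevant if and only if $a\geq1$.
\item For $\Spin(7)$ we write $\l=(a,b,c)$, with $T=V_{(0,0,1)}$. The weights of $T$ are $\pm\e_j$ with $\e_1=(0,0,1)$, $\e_2=(0,1,-1)$, $\e_3=(1,-1,1)$, $\e_4=(1,0,-1)$.
\end{itemize}

\begin{Theorem}[Classification of Elliptic Gradients]\label{main}\hfill\break
 The gradient belonging to a relevant weight is elliptic if and only if it occurs in the following table and the condition next to it holds:
 \begin{center}
 \begin{tabular}{|l|l|l|}
  \hline
  holonomy & gradient & condition\\
  \hline
  $\mathbf U(n)$, $\SU(n)$ & $T_{\e_1}$, $T_{-\e_n}$ & none\\
  \hline
  $\Sp(n)$ & $T_{\e_1}$, $T_{\e_2}$, $T_{-\e_n}$ & none\\
  \hline
  $\Sp(1)\Sp(n)$ & $T_{(+,+1)}$ & none\\
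   & $T_{(-,+1)}$ & $k>\l_1-\l_2$\\
   & $T_{(+,+2)}$ & $k<\l_1-\l_2$\\
   & $T_{(+,-n)}$ & $k<\l_n$\\
  \hline
  $\G_2$ & $T_{\e_1}$ & none\\
   & $T_{\e_3}$ & $a<b$\\
   & $T_0$ & $a$ and $b$ are odd\\
  \hline
  $\Spin(7)$ & $T_{\e_1}$ & none\\
   & $T_{\e_3}$ & $a<b$\\
   & $T_{-\e_4}$ & $a>c$\\
  \hline
 \end{tabular}
 \end{center}
\end{Theorem}

\noindent
The proof is given in Theorems \ref{kaehler}, \ref{quat}, \ref{spin7} and \ref{g2}. In the rest of this section we collect the arguments which need no Weitzenb\"ock formulas. We write $v_\l$ for a highest weight vector, and $\e\geq\gamma$ if $\e-\gamma$ is a sum of positive roots.

\begin{Lemma}[Highest Weight Vectors]\label{hw}\hfill\break
 Let $\gamma$ be a weight of $T$. If $T_\e$ is elliptic, then $\e\geq\gamma$ or $\e\geq-\gamma$.
\end{Lemma}

\proof
There is a real $\xi\neq0$ which is a sum of vectors of weights $\pm\gamma$. If $\sigma_\e(\xi)v_\l\neq0$, then one of $\l\pm\gamma$ is a weight of $V_{\l+\e}$.
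\qed

\begin{Lemma}[The First Gradients]\label{first}\hfill\break
 Let $G$ be $\Sp(1)\Sp(n)$, $\G_2$ or $\Spin(7)$, and let $\theta$ be the highest weight of $T$. Then $T_\theta$ is elliptic. If $\alpha$ is a simple root with $\langle\theta,\alpha^\vee\rangle=1$ and $m:=\langle\l,\alpha^\vee\rangle\geq1$, then $T_{\theta-\alpha}$ is elliptic if and only if $\l-m\theta$ is not dominant.
\end{Lemma}

\proof
All representations of these groups are self--dual. We realize $V_\l$ as the space of regular functions on the simply connected complex group which are highest weight vectors of weight $\l$ for right translations. Then $\xi$ becomes the function $z(g)=\langle\xi,ge_\theta\rangle$, where $e_\theta\in T$ has weight $\theta$. Up to a constant $\sigma_\theta$ is multiplication by $z$, which is injective.

The ring of regular functions is factorial, and $z$ is prime. Indeed, factors of $z$ would again be highest weight vectors and would split $\theta$ into two non--zero dominant weights. This is impossible for $\G_2$ and $\Spin(7)$, and in the quaternionic case it would make $\xi\in H\otimes E$ decomposable, hence isotropic. Let $D$ be the right derivative along a root vector of $-\alpha$. Some $g^{-1}\xi$ is a sum of vectors of weights $\pm(\theta-\alpha)$, and then $z(g)=0\neq Dz(g)$. So $z$ does not divide $Dz$.

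The function $z\,DF-mF\,Dz$ is a highest weight vector of weight $\l+\theta-\alpha$ for every $F\in V_\l$. If it vanishes, then $F=zF'$ with $z\,DF'-(m-1)F'Dz=0$, and by induction $F=z^mF_0$ with $F_0$ a highest weight vector of weight $\l-m\theta$. Conversely it vanishes for all such $F$. In particular it does not vanish for all $F$, so it is a non--zero multiple of $\sigma_{\theta-\alpha}F$. A function $F_0\neq0$ exists if and only if $\l-m\theta$ is dominant.
\qed

\noindent
Multiplying $G_\xi$--highest weight vectors in the same ring shows one more fact, which we call the \emph{product rule}: if the $G_\xi$--types of highest weights $\nu$ and $\nu'$ occur in $V_\l$ and $V_{\l'}$, then $\nu+\nu'$ occurs in $V_{\l+\l'}$.

\section{Weitzenb\"ock Formulas and the Twist}
In this section $G$ is $\Sp(1)\Sp(n)$, $\G_2$ or $\Spin(7)$. We recall what we need from \cite[Sections 3, 4 and 8]{machine} and derive the basic commutation rule.

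\subsection{The recursion formula}
Fix an invariant scalar product on $\g$, dual bases $X_a$, $X^a$, and put $C(\l)=\langle\l+2\rho,\l\rangle$. The conformal weight operator $B=\sum X_a\otimes X^a$ acts on $V_{\l+\e}\subset T\otimes V_\l$ by
$$
 b_\e\;=\;\tfrac12\,\big(C(\l+\e)-C(\l)-C(\theta)\big)\,.
$$
On $T\otimes T\otimes V_\l$ we let $B$ act on the last two factors. We let $K$ be the operator $\sum X_a\otimes X^a$ on the first two factors and $\tau$ their transposition. Expanding the Casimir operator of the triple product gives the recursion formula: on the isotypical component of $V_\mu$ we have
\begin{equation}\label{rec}
 K+B+\tau B\tau\;=\;\tfrac12\,\big(C(\mu)-C(\l)\big)-C(\theta)\,.
\end{equation}

A Weitzenb\"ock formula is an element $F=\sum f_\e\,\pr_\e$ of $\End_\g(T\otimes V_\l)=\Hom_\g(T\otimes T,\End V_\l)$, and $\tau$ and $K$ act on these by precomposition. We call $F$ \emph{pure} if $\tau F=-F$. In that case $F(\xi\otimes\xi)=0$, so that for real $\xi$ and all $v\in V_\l$:
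\begin{equation}\label{pure}
 \sum_\e f_\e\,|\sigma_\e v|^2\;=\;0\,.
\end{equation}

For the exceptional groups we normalize the scalar product as in \cite{machine}. Then $T\otimes T=\C\oplus\S^2_0T\oplus\g\oplus\g^\perp$, and the eigenvalues of $K$ are as follows:
\begin{center}
\begin{tabular}{|l|c|ccc|}
 \hline
 & $C(\theta)$ & $\S^2_0T$ & $\g$ & $\g^\perp$\\
 \hline
 $\G_2$ & $4$ & $2/3$ & $0$ & $-2$\\
 $\Spin(7)$ & $21/4$ & $3/4$ & $-1/4$ & $-9/4$\\
 \hline
\end{tabular}
\end{center}
The formula $B$ factors through $\g$. There is an explicit formula $\beta$ factoring through $\g^\perp$, the \emph{Bochner identity}, which we recall in Sections \ref{secspin} and \ref{secg2}. Both are pure. The eigenspaces of $K$ are orthogonal for the trace form. If $F$ is an eigenvector of $\tau$, and of $K$ with eigenvalue $\kappa$, then by (\ref{rec}) the formula $(B+\frac12(C(\theta)+\kappa))F$ is an eigenvector of $\tau$ for the opposite eigenvalue. A trace free formula fixed by $\tau$ factors through $\S^2_0T$. Applying the recursion twice therefore gives the pure formulas
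\begin{equation}\label{g2pure}
 (B+\tfrac73)(B+1)\,\beta
\end{equation}
for $\G_2$, and for $\Spin(7)$:
\begin{equation}\label{s7pure}
 (B+3)\big(B^2+\tfrac52B-\tfrac14C(\l)\big),\qquad (B+3)(B+\tfrac32)\,\beta\,.
\end{equation}

\subsection{Compositions of two symbols}
The vector $\xi\otimes\xi\otimes v$ is fixed by $\tau$, and so is its isotypical component $u$ of type $V_\mu$. We have
$$
 u\;=\;\sum_{\gamma}u_\gamma,\qquad u_\gamma\;:=\;\sigma_{\mu-\l-\gamma}\,\sigma_\gamma v,\qquad Bu_\gamma=b_\gamma u_\gamma\,,
$$
and the summands $u_\gamma$ are orthogonal. Thus (\ref{rec}) relates the different ways of going from $\l$ to $\mu$ in two steps.

\begin{Definition}[Adjacent Weights]\hfill\break
 Two non--zero weights $\e,\delta$ of $T$ are adjacent if $\e-\delta$ is a root, $\e+\delta$ is a sum of two weights of $T$ in no other way, and $V_{2\theta}$ is the only summand of $\S^2T$ having the weight $\e+\delta$.
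\end{Definition}

\noindent
For example $(+,-n)$ and $(-,-n)$ are adjacent for $\Sp(1)\Sp(n)$, and $\e_3$ and $-\e_2$ are adjacent for $\G_2$. The weights of $\Spin(7)$ are the vertices of a cube, and the two ends of any edge are adjacent.

\begin{Lemma}[Commutation Rule]\label{comm}\hfill\break
 If $\e$ and $\delta$ are adjacent and $\sigma_\e v=0$, then $\sigma_\e\sigma_\delta v=0$. This includes the case that $\e$ is not relevant for $\l$.
\end{Lemma}

\proof
Take $\mu=\l+\e+\delta$. Then $u=u_\delta$, so that $Bu=\tau B\tau u=b_\delta u$. On $V_{2\theta}$ the operator $K$ acts by $|\theta|^2$, so $Ku=|\theta|^2u$. The right hand side of (\ref{rec}) equals $b_\e+b_\delta+\langle\e,\delta\rangle$. Put $\alpha=\e-\delta$. Since $|\e|=|\delta|=|\theta|$ we have $\langle\e,\delta\rangle=|\theta|^2-\frac12|\alpha|^2$, $\langle\delta,\alpha^\vee\rangle=-1$ and $b_\e-b_\delta=\langle\l+\rho,\alpha\rangle$. If $u\neq0$, then (\ref{rec}) gives $\langle\l+\rho,\alpha^\vee\rangle=1$. Hence $\l+\delta+\rho$ is orthogonal to $\alpha$ and $\l+\delta$ is not dominant, contradicting $u_\delta\neq0$.
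\qed

\section{The K\"ahler and Quaternionic Holonomies}
In K\"ahler holonomy the symbol $\sigma_{\e_j}(\xi)$ depends only on the $(1,0)$--part of $\xi$, which we may take to be a highest weight vector. Then $\sigma_{\e_j}v_\l=0$ for $j>1$, while $\sigma_{\e_1}$ is a Cartan product and therefore injective. The same argument applies to the $(0,1)$--part, and we obtain:

\begin{Theorem}[K\"ahler Holonomy]\label{kaehler}\hfill\break
 For $\mathbf U(n)$ and $\SU(n)$ the elliptic gradients are $T_{\e_1}$ and $T_{-\e_n}$.
\end{Theorem}

In the quaternionic case a real vector has the form $\xi=h\otimes e+h'\otimes e'$, where $h,h'$ is a basis of $H$ and $e,e'$ span a symplectic plane $\Pi\subset E$. The isotropy group is $\Sp(1)\times\Sp(n-1)$, with $\Sp(1)$ acting diagonally on $H$ and $\Pi$. We use Lepowsky's branching law \cite{lepowsky,wy}. Put
$$
 r_i\;=\;\min(\l_i,\mu_{i-1})-\max(\l_{i+1},\mu_i),\qquad \mu_0=\infty,\quad\mu_n=\l_{n+1}=0\,.
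$$
Then the $\Sp(n-1)$--type $\mu$ occurs in $E_\l$ if and only if $r_1,\ldots,r_n\geq0$, and its multiplicity space is the $\Sp(1)$--module $\S^{r_1}\Pi\otimes\ldots\otimes\S^{r_n}\Pi$.

\begin{Lemma}[Lowering the Last Row]\label{last}\hfill\break
 If $\l_n\geq1$, then no $w\neq0$ in $E_\l$ satisfies $\pr_{-\e_n}(e\otimes w)=0$ for all $e\in\Pi$.
\end{Lemma}

\proof
We use Weyl's construction \cite{gw}. It realizes $E_\l$ as the space of polynomials $w(u_1,\ldots,u_n)$ on $E^n$ which have degree $\l_i$ in $u_i$, are annihilated by the symplectic Laplacians in all pairs of variables, and are annihilated by the polarizations $u_i\cdot\partial_{u_{i+1}}$. Let $\partial_e^j$ be the derivative with respect to $u_j$ in the direction $e$. The map $e\otimes w\mapsto\partial^n_ew$ is a non--zero multiple of $\pr_{-\e_n}$. So the hypothesis on $w$ says that it does not depend on the $\Pi$--component of $u_n$.

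Suppose that $w\neq0$ depends on the $\Pi$--component of some $u_j$, and let $j$ be maximal. For suitable $e\in\Pi$ the polynomial $\partial_e^jw$ is non--zero. It satisfies all the equations above, because $[u_i\cdot\partial_{u_{i+1}},\partial^j_e]=-\delta_{ij}\partial_e^{j+1}$, and it still has degree $\l_n$ in $u_n$. After finitely many steps we reach a non--zero polynomial on $(\Pi^\perp)^n$. It is a trace free tensor for $\Sp(n-1)$ whose Young diagram has $n$ rows, and such tensors vanish.
\qed

\begin{Theorem}[Quaternionic Holonomies]\label{quat}\hfill\break
 For $\Sp(1)\Sp(n)$ and $\Sp(n)$ the elliptic gradients are those of Theorem \ref{main}.
\end{Theorem}

\proof
The case of $\Sp(n)$ is the case $k=0$. Lemma \ref{first} settles $(+,+1)$, $(-,+1)$ and $(+,+2)$. Lemma \ref{hw} with $\gamma=(-,+1)$ excludes all other weights with $s=-$, and with $\gamma=(+,-n)$ it excludes $(+,-j)$ for $j<n$. For $j\geq3$ the type $\mu=(\l_3,\ldots,\l_n,0)$ occurs in $E_\l$ but not in $E_{\l+\e_j}$, which excludes $(+,+j)$.

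There remains $(+,-n)$, with $\l_n\geq1$. For $\mu=(\l_1,\ldots,\l_{n-1})$ the multiplicity spaces in the source and the target of the symbol are $\S^k\otimes\S^{\l_n}$ and $\S^{k+1}\otimes\S^{\l_n-1}$. If $k\geq\l_n$, then $\S^{k-\l_n}$ occurs in the first but not in the second, and the gradient is not elliptic.

Now let $k<\l_n$ and suppose $\sigma_{(+,-n)}v=0$ with $v\neq0$. We apply $\sigma_{(-,-n)}$ as long as the result is non--zero. By Lemma \ref{comm} we stay in the kernel of $\sigma_{(+,-n)}$, and $\l_n-k$ does not change. We end with a vector $v\neq0$ annihilated by both symbols, in a representation with $\l_n\geq1$. Then the whole projection of $\xi\otimes v$ to $H\otimes\S^kH\otimes E_{\l-\e_n}$ vanishes. So every component $w\in E_\l$ of $v$ satisfies $\pr_{-\e_n}(e\otimes w)=\pr_{-\e_n}(e'\otimes w)=0$, contradicting Lemma \ref{last}.
\qed

\section{Isotropy Types in the Exceptional Holonomies}
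The isotropy groups of $\G_2$ and $\Spin(7)$ are $\SU(3)$ and $\G_2$. In this section we bound from below the isotropy types which can occur in the kernel of $\sigma_{\e_3}$. The commutation rule will later bound them from above.

We need the branching law from $\G_2$ to $\SU(3)$ \cite{sl,gps}. The multiplicity of the $\SU(3)$--type $(p,q)$ in the $\G_2$--representation $(m,k)$ is the coefficient of $M^mN^kP^pQ^q$ in
$$
 \frac{1-MNPQ}{(1-M)(1-MP)(1-MQ)(1-NP)(1-NQ)(1-NPQ)}\,.
$$
Equivalently it is $\max(0,d+1)$ with
\begin{equation}\label{branch}
 d\;=\;\min\{\,m,\;k,\;p,\;q,\;m+k-p,\;m+k-q,\;p+q-k,\;m+2k-p-q\,\}\,.
\end{equation}

Take $\xi=e_\theta+e_{-\theta}$, and grade $\g=\bigoplus\g_i$ by the coefficient of the simple root not orthogonal to $\theta$. The semisimple part $\s$ of $\g_0$ is $\mathfrak{sl}_2$ for $\G_2$ and $\mathfrak{sl}_3$ for $\Spin(7)$. It is contained in $\g_\xi$ as the stabilizer of a second vector. Every irreducible representation is graded by depth, $V_\l=V_\l^0\oplus V_\l^1\oplus\ldots$, and $V_\l^0$ is the irreducible $\s$--module of highest weight $b$ or $(a,b)$ respectively. We have $T^0=\C e_\theta$ and $T^1\cong\g_{-1}$. The weights of $T^1$ are $\e_2,\e_3$ for $\G_2$ and $\e_2,\e_3,-\e_4$ for $\Spin(7)$.

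Both $\g_{<0}\,e_\theta$ and $\g_{>0}\,e_{-\theta}$ equal the sum of the weight spaces of $T$ other than $\C e_{\pm\theta}$. So for every $f\in\g_{<0}$ there is a unique $X(f)\in\g_\xi$ with $X(f)-f\in\g_{>0}$. In particular $\g=\g_\xi+\g_{\geq0}$. The space $\m:=X(\g_{-1})$ is an $\s$--submodule of $\g_\xi$ isomorphic to $T^1$. It is not abelian, because $\g_{-1}$ is not.

\begin{Lemma}[Top Components]\label{top}\hfill\break
 Every irreducible $G_\xi$--submodule $W\subset V_\l$ contains an $\s$--submodule $U\cong V_\l^0$. If $b\geq1$ and $\sigma_{\e_3}W=0$, then $U$ can be chosen so that the action $\m\otimes U\to W$ vanishes on the summand isomorphic to $V^0_{\l+\e_3}$.
\end{Lemma}

\proof
Since $\g=\g_\xi+\g_{\geq0}$, the space $V^0_\l$ generates $V_\l$ as a $\g_\xi$--module. So its orthogonal projection $U$ to $W$ is non--zero, and hence isomorphic to $V^0_\l$.

The space $V^0_{\l+\e_3}$ lies in $(T^0\otimes V^1_\l)\oplus(T^1\otimes V^0_\l)$ and is annihilated by $\g_1$. No non--zero vector of $T^1\otimes V_\l^0$ is annihilated by $\g_1$, so $V^0_{\l+\e_3}$ projects isomorphically onto a submodule $Y\subset V^1_\l$. For $v\in W$ the vector $\xi\otimes v$ is orthogonal to $V_{\l+\e_3}$. Its component of depth one is $e_\theta\otimes v^1$, where $v^1$ is the component of $v$ in $V^1_\l$. Hence $W\perp Y$.

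The module $\g_{-1}\otimes V^0_\l$ is multiplicity free and maps onto $V^1_\l$, so $Y$ is the image of its summand of type $V^0_{\l+\e_3}$. On $V^0_\l$ the elements $f$ and $X(f)$ act in the same way, and $X(f)$ commutes with the projection to $W$. The claim follows by projecting $Y$ to $W$.
\qed

\begin{Proposition}[Lower Bound for the Kernel]\label{lower}\hfill\break
 Let $b\geq1$, and let $W$ be an irreducible $G_\xi$--submodule of $\ker\sigma_{\e_3}$. For $G=\G_2$ its type $(p,q)$ satisfies $p,q\geq b$. For $G=\Spin(7)$ its type $(m,k)$ satisfies $k\geq b$.
\end{Proposition}

\proof
For $G=\G_2$ write $\g_\xi=\mathfrak{gl}_2\oplus\m_+\oplus\m_-$ with $\m_\pm$ abelian. Since $\m$ is not abelian, it projects isomorphically onto both $\m_+$ and $\m_-$. The $\mathfrak{gl}_2$--types of $W$ are the pairs $(m_1,m_2)$ with $p+q\geq m_1\geq q\geq m_2\geq0$, each occurring once. By the Gelfand--Tsetlin formulas \cite{molev} the action of $\m_\pm$ has a non--zero component into each of $(m_1\pm1,m_2)$ and $(m_1,m_2\pm1)$ which occurs in $W$.

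The module $U$ has components only in types with $m_1-m_2=b$, and $\m\otimes U\to W$ vanishes on $\S^{b-1}$. For the component with the largest $m_1+m_2$ this says that $\m_+$ has no component into $(m_1,m_2+1)$. So $m_2=q$ and $b=m_1-q\leq p$. For the component with the smallest $m_1+m_2$ it says that $\m_-$ has no component into $(m_1-1,m_2)$. So $m_1=q$ and $b\leq q$.

For $G=\Spin(7)$ we have $\g_\xi=\g_2$, with long root subalgebra $\s$. Let $E_1,E_2,F_1,F_2$ be Chevalley generators of $\s$. The module $\m$ contains a root vector $X_2$ of $\s$--weight $(0,1)$. Put $X_3=[F_2,X_2]$ and $X_1=[X_2,X_3]$; these are root vectors of weights $(1,-1)$ and $(1,0)$. Let $w\in U$ be the highest weight vector, of weight $(a,b)$. The summand $(a+1,b-1)$ of $\m\otimes U$ is generated by $bX_3\otimes w-X_2\otimes F_2w$, so that Lemma \ref{top} gives:
\begin{equation}\label{step}
 (b+1)\,X_3w\;=\;F_2X_2w\,.
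\end{equation}

The vector $X_1$ commutes with $E_1,E_2,F_2$. Its brackets with $X_2$ and $X_3$ are positive root vectors of $\s$ and annihilate $w$. So $X_1w$ is an $\s$--highest vector of weight $(a+1,b)$ satisfying (\ref{step}). Repeating this we may assume $X_1w=0$, at the cost of increasing $a$. Now $w'=X_2w$ is an $\s$--highest vector of weight $(a,b+1)$ with $X_1w'=0$, and
$$
 (b+1)X_3w'\;=\;(b+1)X_2X_3w\;=\;X_2F_2w'\;=\;F_2X_2w'-X_3w'\,.
$$
This is (\ref{step}) for $w'$. Repeating this step as well, we reach a vector $w\neq0$ of weight $(a',b')$ with $b'\geq b$, which is annihilated by $E_2$ and $X_2$, and by (\ref{step}) also by $X_3$. The roots of $X_3$ and $E_2$ form a base of $\g_2$, in which the root of $E_2$ is the long one. So $w$ is a highest weight vector of $W$, and $k=b'\geq b$.
\qed

\section{Elliptic Gradients in $\Spin(7)$--Holonomy}\label{secspin}
Write the weights of $T$ as $\frac12(s_1\eta_1+s_2\eta_2+s_3\eta_3)$ with signs $s_j$ and an orthonormal basis $\eta_j$, so that
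$$
 \e_1=(+++),\qquad\e_2=(++-),\qquad\e_3=(+-+),\qquad\e_4=(+--)\,.
$$
Let $\l+\rho=\sum\ell_j\eta_j$. Then $\ell_1-\ell_2=a+1$, $\ell_2-\ell_3=b+1$ and $2\ell_3=c+1$. We view Weitzenb\"ock formulas as functions of $y_j=s_j\ell_j$, and we let $t_1$, $t_2$ be the first two elementary symmetric functions of the $y_j$. In this notation the conformal weights and the Bochner identity of \cite{machine} are
$$
 B\;=\;\tfrac12t_1-\tfrac94,\qquad\beta\;=\;(2y_1-1)(2y_2-1)(2y_3-1)\,.
$$
We have $t_1^2=\sum\ell_j^2+2t_2$ and $C(\l)=\sum\ell_j^2-\frac{35}4$. By (\ref{s7pure}) the following four formulas are therefore pure:
\begin{equation}\label{four}
 t_1-\tfrac92,\qquad\beta,\qquad(t_1+\tfrac32)(2t_2-4t_1+\tfrac{13}2),\qquad t_2\,\beta\,.
\end{equation}

\begin{Lemma}[Faces of the Cube]\label{face}\hfill\break
 Let $i\in\{1,2\}$. If $v\neq0$ is annihilated by the four symbols with $s_i=-$, then $\ell_i-\ell_{i+1}=1$.
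\end{Lemma}

\proof
Let $\langle\,\cdot\,\rangle$ denote the mean with respect to the weights $|\sigma_\e v|^2$, which are supported on $y_i=x:=\ell_i\geq\frac32$. With $j,k$ the other two indices, put $A=y_j+y_k$ and $P=y_jy_k$. Then $A^2=n_1+2P$ and $P^2=n_2$, where $n_1=\ell_j^2+\ell_k^2$ and $n_2=\ell_j^2\ell_k^2$. By (\ref{pure}) the four formulas (\ref{four}) have mean zero. In this order they give
\begin{align*}
 \langle A\rangle&=\tfrac92-x, & 2\langle AP\rangle&=2x^3-7x^2+8x-2-(2x-4)n_1,\\
 \langle P\rangle&=2-\tfrac x2, & (4x-2)\langle AP\rangle&=2xn_1-4n_2-x^2+4x-2,
\end{align*}
where the left column is read first. Eliminating $\langle AP\rangle$ we find
$$
 0\;=\;(x-1)^4-n_1(x-1)^2+n_2\;=\;\big((x-1)^2-\ell_j^2\big)\big((x-1)^2-\ell_k^2\big)\,.
$$
The $\ell$'s are positive and decrease by at least $1$, so $x-1=\ell_{i+1}$.
\qed

For $i\in\{1,2\}$ let $I_i$ be the edge of the cube with $s_i=-$ and $s_{i+1}=+$, and let $J_i$ be the edge with $s_i=s_{i+1}=-$. Thus $I_1=\{-\e_3,-\e_4\}$ and $I_2=\{-\e_2,\e_3\}$.

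\begin{Lemma}[Edges of the Cube]\label{edge}\hfill\break
 If $\sigma_\e v=0$ for both $\e\in I_i$, then $\sigma_\e\sigma_\gamma v=0$ for all $\e\in I_i$ and $\gamma\in J_i$.
\end{Lemma}

\proof
Either $\e$ and $\gamma$ are adjacent and Lemma \ref{comm} applies, or $\e+\gamma=-\eta_i$. So we have to show that the component $u=\sum_{\gamma\in J_i}u_\gamma$ belonging to $\mu=\l-\eta_i$ vanishes. On this isotypical component put $Y=2B+\ell_i+\frac92$. It multiplies $u_\gamma$ by $Y_\gamma=\sum_{j\neq i}s_j\ell_j$, and (\ref{rec}) becomes
$$
 Y+\tau Y\tau\;=\;-\tfrac12-2K\,.
$$
Since $\tau u=u$ and $Ku=\frac34u$, the vector $u':=(Y+1)u$ satisfies $\tau u'=-u'$. On such vectors $K$ has the eigenvalues $-\frac14$ and $-\frac94$. Hence
\begin{equation}\label{two}
 \langle u',u\rangle\;=\;0,\qquad\langle Yu',u'\rangle\;=\;\langle(-\tfrac14-K)u',u'\rangle\;\geq\;0\,.
\end{equation}

For $i=1$ we have $Y_\gamma+1=-\ell_2\pm\ell_3+1\leq0$, with equality only if $b=0$ and $\gamma=-\e_2$, in which case $\gamma$ is not relevant. So the first relation gives $u=0$.

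For $i=2$ both weights of $J_2$ have $s_3=-$, so $u\neq0$ would imply $c\geq1$. The two values $Y_\pm=\pm\ell_1-\ell_3$ satisfy $Y_++1>0>Y_-+1$. By the first relation $\omega:=(Y_++1)|u_+|^2=-(Y_-+1)|u_-|^2$ is positive. Then
$$
 \langle Yu',u'\rangle\;=\;\omega\,(Y_+-Y_-)(Y_++Y_-+1)\;=\;-2\,\omega\,\ell_1\,c\;<\;0\,,
$$
contradicting (\ref{two}).
\qed

\begin{Corollary}[Two Elliptic Pairs]\label{pairs}\hfill\break
 If $a\geq1$, then $\sigma_{-\e_3}$ and $\sigma_{-\e_4}$ have no common kernel. If $b\geq1$, then $\sigma_{-\e_2}$ and $\sigma_{\e_3}$ have no common kernel.
\end{Corollary}

\proof
Let $v\neq0$ be annihilated by the symbols of $I_i$. We apply symbols of $J_i$ as long as the result is non--zero. Each step decreases $\ell_i$, leaves $\ell_i-\ell_{i+1}$ unchanged, and by Lemma \ref{edge} preserves the hypothesis. The last vector is annihilated by $I_i$ and $J_i$, and Lemma \ref{face} gives $\ell_i-\ell_{i+1}=1$.
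\qed

\begin{Theorem}[$\Spin(7)$--Holonomy]\label{spin7}\hfill\break
 For $\Spin(7)$ the elliptic gradients are $T_{\e_1}$, the gradient $T_{\e_3}$ for $a<b$, and the gradient $T_{-\e_4}$ for $a>c$.
\end{Theorem}

\proof
By Lemma \ref{first} the gradient $T_{\e_1}$ is elliptic and $T_{\e_2}$ is not. Lemma \ref{hw} with $\gamma=\e_4$ excludes $-\e_1,-\e_2,-\e_3$.

We exclude the remaining cases by Schur's Lemma. The representations $V_{(1,0,0)}$, $V_{(0,1,0)}$, $V_{(0,0,1)}$, $V_{(1,1,0)}$, $V_{(1,0,1)}$ restrict to $\G_2$ as $7$, $14+7$, $7+1$, $64+27+14$, $27+14+7$, where $7=(1,0)$ and $14=(0,1)$. On the other hand Lemma \ref{top} and (\ref{branch}) show that a type $(m,k)$ can occur in $V_{(a',b',c')}$ only if
\begin{equation}\label{nec}
 a'\leq m+k,\qquad k\leq a'+b'\leq m+2k\,.
\end{equation}
The type in each row of the following table occurs in $V_\l$ by the product rule, and does not occur in $V_{\l+\e}$ by (\ref{nec}):
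\begin{center}
\begin{tabular}{|c|c|c|c|}
 \hline
 $\e$ & assumption & $(m,k)$ & $(a',b')$\\
 \hline
 $\e_4$ & none & $(a+b,0)$ & $(a+1,b)$\\
 $\e_3$ & $a\geq b$ & $(a-b,b)$ & $(a+1,b-1)$\\
 $-\e_4$ & $a\leq c$ & $(0,a+b)$ & $(a-1,b)$\\
 \hline
\end{tabular}
\end{center}

Now let $a>c$, and suppose $\sigma_{-\e_4}v=0$ with $v\neq0$. The weight $-\e_3=(-1,1,-1)$ is adjacent to $-\e_4$ and does not change $a-c$. Applying $\sigma_{-\e_3}$ as long as possible, we obtain by Lemma \ref{comm} a common kernel vector of $\sigma_{-\e_3}$ and $\sigma_{-\e_4}$ in a representation with $a\geq1$. This contradicts Corollary \ref{pairs}.

Finally let $b\geq1$, and let $W\subset\ker\sigma_{\e_3}$ be irreducible of type $(m,k)$. The weight $-\e_2=(0,-1,1)$ is adjacent to $\e_3$. By Lemma \ref{comm} and Corollary \ref{pairs} the map $\sigma_{-\e_2}^b$ embeds $W$ into $V_{(a,0,b+c)}$, so that $k\leq a$ by (\ref{nec}). Proposition \ref{lower} gives $k\geq b$. Hence $a\geq b$.
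\qed

\section{Elliptic Gradients in $\G_2$--Holonomy}\label{secg2}
It is convenient to replace $B$ by $x:=3B+5$. Its eigenvalues are $-1$ for the weight $0$ and $\pm x_j$ for the weights $\pm\e_j$, where
$$
 x_1=2a+3b+5,\qquad x_2=a+3b+4,\qquad x_3=a+1\,.
$$
The Bochner identity of \cite{machine} is the polynomial
\begin{equation}\label{bochner}
 \beta\;=\;(3B)^3+13\,(3B)^2+(36-3N)\,(3B)-12N,\qquad N:=a^2+3ab+3b^2+5a+9b\,.
\end{equation}
We need its values
\begin{align*}
 \beta_{\e_1}&=(x_1-1)(x_2-1)(x_3-1), & \beta_{-\e_1}&=-(x_1+1)(x_2+1)(x_3+1),\\
 \beta_{\e_2}&=-(x_1-1)(x_2-1)(x_3+1), & \beta_{-\e_3}&=(x_1+1)(x_2-1)(x_3+1),
\end{align*}
and $\beta_0=x_1^2+x_2^2+x_3^2-6$. By (\ref{g2pure}) the formulas $x-5$, $\beta$ and $x^2\beta$ are pure.

\subsection{The gradient $T_{\e_3}$}
\begin{Lemma}[An Elliptic Pair]\label{g2pair}\hfill\break
 If $b\geq1$, then $\sigma_{-\e_2}$ and $\sigma_{\e_3}$ have no common kernel.
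\end{Lemma}

\proof
Consider the pure formula
\begin{align*}
 F\;=\;&(x_1+x_2)(x_1-1)(x_2-1)(x_3^2-1)\,(x-5)\\
 &+\big[(x_1+x_2)(x_2-5)(x_3-1)-(x_1+x_2-9)(x^2-x_2^2)\big]\,\beta\,.
\end{align*}
Using $x_1=x_2+x_3$ and $x_2-x_3-3=3b$ we find $F_{\e_1}=F_{\e_2}=0$ and
\begin{align*}
 F_{-\e_1}&=6b\,x_1(x_1+x_2)(x_3+1)(x_2-x_3+3),\\
 F_{-\e_3}&=3b\,x_1(x_1+x_3)(x_2-1)(x_3+1)(x_1+x_2-3),\\
 F_0&=6b\,(x_1+1)(x_2+1)(x_1+x_2-3)(x_1+x_3-3)\,.
\end{align*}
These three numbers are positive. By (\ref{pure}) a common kernel vector $v$ is annihilated by all symbols except possibly $\sigma_{\e_1}$ and $\sigma_{\e_2}$. The conformal weights of these two are $\frac13(2a+3b)$ and $\frac13(a+3b-1)$, both positive. So (\ref{pure}) for the formula $B$ gives $\xi\otimes v=0$.
\qed

\begin{Proposition}[Ellipticity of $T_{\e_3}$]\label{g2e3}\hfill\break
 For $b\geq1$ the gradient $T_{\e_3}$ is elliptic if and only if $a<b$.
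\end{Proposition}

\proof
If $a\geq b$, then by (\ref{branch}) the type $(b,b)$ has multiplicity $b+1$ in $V_{(a,b)}$ and multiplicity at most $b$ in the target $V_{(a+2,b-1)}$. So $\sigma_{\e_3}$ has a kernel. Conversely let $W\subset\ker\sigma_{\e_3}$ be irreducible of type $(p,q)$. By Lemmas \ref{comm} and \ref{g2pair} the map $\sigma_{-\e_2}^b$ embeds $W$ into $V_{(a+b,0)}$, so that $p+q\leq a+b$ by (\ref{branch}). Proposition \ref{lower} gives $p+q\geq2b$. Hence $a\geq b$.
\qed

\subsection{The self--gradient}
For $a\geq1$ we fix an identification $V_{\l+0}\cong V_\l$ and regard $\sigma_0(\xi)$ as an endomorphism of $V_\l$.

\begin{Proposition}[Ellipticity of $T_0$]\label{self}\hfill\break
 For $a\geq1$ the gradient $T_0$ is elliptic if and only if $a$ and $b$ are odd.
\end{Proposition}

\proof
Choose $g\in\G_2$ with $g\xi=-\xi$. It conjugates $\sigma_0(\xi)$ into $-\sigma_0(\xi)$. It also reverses the complex structure of $\xi^\perp$, and therefore exchanges the $\SU(3)$--types $(p,q)$ and $(q,p)$. So $\sigma_0(\xi)$ vanishes on every type $(p,p)$ of multiplicity one. By (\ref{branch}) we may take $p=\frac b2$ if $b$ is even and $p=\frac a2+b$ if $a$ is even.

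Now let $a$ and $b$ be odd. Choose a Chevalley basis with root vectors $E_\alpha$. Let $V_{\mathbb Z}\subset V_\l$ and $T_{\mathbb Z}\subset T$ be the lattices generated from the highest weight vectors $v_\l$ and $e_1$ by the divided powers of the negative root vectors. They are sums of their weight components, and are stable under the divided powers of all root vectors and under the standard representatives of the Weyl group \cite{steinberg}. The weight $0$ part of $T_{\mathbb Z}$ is spanned by $e_0=E_{-\e_1}e_1$, and $E_{\e_1}e_0=2e_1$.

Rescale the scalar product so that short roots have length $1$. Then $3B$ is the sum of $\sum_\alpha|\alpha|^2E_\alpha\otimes E_{-\alpha}$ and of the operator which multiplies a product of vectors of weights $\nu,\nu'$ by the integer $2\langle\nu,\nu'\rangle$. So $3B$ preserves $T_{\mathbb Z}\otimes V_{\mathbb Z}$, and by (\ref{bochner}) so does $\beta$. Write $\beta(e_j\otimes v)=\sum_ie_i\otimes\beta_{ij}v$ in a weight basis of $T_{\mathbb Z}$. All entries $\beta_{ij}$ preserve $V_{\mathbb Z}$. The entry $\Gamma:=\beta_{11}$ has weight $0$, and
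$$
 \Gamma v_\l\;=\;\beta_{\e_1}v_\l\;=\;a\,(a+3b+3)(2a+3b+4)\,v_\l
$$
is an odd multiple of $v_\l$. Since $\beta$ factors through $\g^\perp\cong T$, its entries span a submodule of $\End V_\l$ isomorphic to $T$, and $\Gamma$ spans the zero weight space of this submodule. So $\Gamma$ is a non--zero multiple of $\sigma_0(\xi)$ for a real vector $\xi$ of weight $0$. It remains to show that $\Gamma$ is invertible.

Comparing the $(1,1)$--entries in $[\,\beta,\,E_{\e_1}\otimes1+1\otimes E_{\e_1}\,]=0$ gives $[E_{\e_1},\Gamma]=-2\beta_{01}$. The Weyl group fixes $\Gamma$ up to sign, so $[E_\alpha,\Gamma]$ is divisible by $2$ in $\End V_{\mathbb Z}$ for all short roots $\alpha$. For long roots this commutator vanishes, and $[E_\alpha,[E_\alpha,\Gamma]]=0$ for all roots, because the corresponding weights do not occur in $T$. Consequently
$$
 \big[\,E_\alpha^k/k!\,,\,\Gamma\,\big]\;=\;[E_\alpha,\Gamma]\;E_\alpha^{k-1}/(k-1)!\;\equiv\;0\pmod 2\,.
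$$
The divided powers generate $V_{\mathbb Z}$ from $v_\l$, so $\Gamma$ is the identity on $V_{\mathbb Z}/2V_{\mathbb Z}$. Its determinant is odd, and in particular non--zero.
\qed

By Lemma \ref{first} the gradient $T_{\e_1}$ is elliptic and $T_{\e_2}$ is not. Lemma \ref{hw} with $\gamma=0$ excludes $-\e_1,-\e_2,-\e_3$. Together with Propositions \ref{g2e3} and \ref{self} this proves the following theorem, and completes the proof of Theorem \ref{main}.

\begin{Theorem}[$\G_2$--Holonomy]\label{g2}\hfill\break
 For $\G_2$ the elliptic gradients are $T_{\e_1}$, the gradient $T_{\e_3}$ for $a<b$, and the gradient $T_0$ for odd $a$ and $b$.
\end{Theorem}

\section{Examples}
We first translate the classification into a statement about Kato inequalities. Suppose $T_\e\psi=0$ and let $\xi$ be a real unit vector. Then $\nabla\psi$ is orthogonal to $\pr_\e(\xi\otimes\psi)$, so that $|\langle\nabla_\xi\psi,\psi\rangle|^2\leq|\nabla\psi|^2\,(|\psi|^2-|\sigma_\e\psi|^2)$, as in \cite{cgh}. On the other hand, if $\sigma_\e(\xi)v=0$, then on flat space $\psi=(1+\langle\xi,\cdot\rangle)\,v$ solves $T_\e\psi=0$ and has $|d|\psi||=|\nabla\psi|$. Thus:

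\begin{Corollary}[Refined Kato Inequalities]\hfill\break
 There is a constant $\kappa<1$ such that $|d|\psi||\leq\kappa|\nabla\psi|$ holds away from the zeros of $\psi$, for all local solutions of $T_\e\psi=0$ on all manifolds with holonomy contained in $G$, if and only if $T_\e$ is one of the gradients of Theorem \ref{main}.
\end{Corollary}

As a first example consider curvature tensors. They are sections of the bundles associated to $V_{(0,2)}$ for $\G_2$, to $V_{(0,2,0)}$ for $\Spin(7)$, and, up to a parallel summand, to $\S^4E$ in the quaternionic cases. Theorem \ref{main} shows that in each case a single irreducible component of the second Bianchi identity, namely $T_{\e_3}$ or $T_{(+,+2)}$, is already elliptic.

For the parallel subbundles of the form bundle of a $\Spin(7)$--manifold the elliptic gradients other than $T_{\e_1}$ are
$$
 T_{-\e_4}:\Lambda^2_7\to T,\qquad T_{\e_3}:\Lambda^2_{21}\to\Lambda^3_{48},\qquad T_{-\e_4}:\Lambda^4_{27}\to\Lambda^3_{48}\,.
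$$
There are none on $T$, $\Lambda^3_{48}$ and $\Lambda^4_{35}$. For $\G_2$ the only one is $T_{\e_3}:\Lambda^2_{14}\to\Lambda^3_{27}$.

The smallest elliptic self--gradient in $\G_2$--holonomy acts on the bundle of rank $64$ with $\l=(1,1)$. Here the pure formulas form a space of dimension at most three \cite{machine}, spanned by $x-5$, $\beta$ and $x^2\beta$. On the weights $\e_1,-\e_1,-\e_2,\e_3$ we have $x=10,-10,-8,2$ and $\beta=63,-297,99,-81$. The numbers $231,54,24,11$ on these four weights, and zero on the others, satisfy all the relations (\ref{pure}). So no pure Weitzenb\"ock formula has positive coefficients on all weights $\e\neq0$, and the ellipticity of $T_0$ cannot be deduced from the relations (\ref{pure}) alone.

\begin{thebibliography}{KOPWZ96}
\bibitem[B97]{branson} \textsc{Branson, T.:} \textit{Stein--Weiss operators and ellipticity,} J. Funct. Anal. 151 (1997), 334--383.
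\bibitem[CGH00]{cgh} \textsc{Calderbank, D., Gauduchon, P. \& Herzlich, M.:} \textit{Refined Kato inequalities and conformal weights in Riemannian geometry,} J. Funct. Anal. 173 (2000), 214--255.
\bibitem[CZ11]{cz} \textsc{Cibotaru, D. \& Zhu, P.:} \textit{Refined Kato inequalities for harmonic fields on K\"ahler manifolds,} arXiv:1103.4349.
\bibitem[GPS78]{gps} \textsc{Gaskell, R., Peccia, A. \& Sharp, R. T.:} \textit{Generating functions for polynomial irreducible tensors,} J. Math. Phys. 19 (1978), 727--733.
\bibitem[GW09]{gw} \textsc{Goodman, R. \& Wallach, N.:} \textit{Symmetry, Representations, and Invariants,} Graduate Texts in Mathematics 255, Springer, 2009.
\bibitem[H05]{homma} \textsc{Homma, Y.:} \textit{Bochner identities for K\"ahlerian gradients,} Math. Ann. 333 (2005), 181--211.
\bibitem[KOPWZ96]{kopwz} \textsc{Kalina, J., {\O}rsted, B., Pierzchalski, A., Walczak, P. \& Zhang, G.:} \textit{Elliptic gradients and highest weights,} Bull. Polish Acad. Sci. Math. 44 (1996), 527--535.
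\bibitem[L71]{lepowsky} \textsc{Lepowsky, J.:} \textit{Multiplicity formulas for certain semisimple Lie groups,} Bull. Amer. Math. Soc. 77 (1971), 601--605.
\bibitem[Mi73]{mickelsson} \textsc{Mickelsson, J.:} \textit{Step algebras of semi--simple subalgebras of Lie algebras,} Rep. Math. Phys. 4 (1973), 307--318.
\bibitem[Mo06]{molev} \textsc{Molev, A.:} \textit{Gelfand--Tsetlin bases for classical Lie algebras,} Handbook of Algebra 4, Elsevier, 2006, 109--170.
\bibitem[N96]{nazarov} \textsc{Nazarov, M.:} \textit{Young's orthogonal form for Brauer's centralizer algebra,} J. Algebra 182 (1996), 664--693.
\bibitem[P10]{pilca} \textsc{Pilca, M.:} \textit{A new proof of Branson's classification of elliptic generalized gradients,} arXiv:1003.1451.
\bibitem[SW10]{machine} \textsc{Semmelmann, U. \& Weingart, G.:} \textit{The Weitzenb\"ock machine,} Compos. Math. 146 (2010), 507--540. Section numbers refer to the arXiv preprint of February 2007.
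\bibitem[SL69]{sl} \textsc{Sharp, R. T. \& Lam, C. S.:} \textit{Internal--labeling problem,} J. Math. Phys. 10 (1969), 2033--2038.
\bibitem[StW68]{stw} \textsc{Stein, E. \& Weiss, G.:} \textit{Generalization of the Cauchy--Riemann equations and representations of the rotation group,} Amer. J. Math. 90 (1968), 163--196.
\bibitem[St68]{steinberg} \textsc{Steinberg, R.:} \textit{Lectures on Chevalley Groups,} Yale University, 1968.
\bibitem[WY09]{wy} \textsc{Wallach, N. \& Yacobi, O.:} \textit{A multiplicity formula for tensor products of $SL_2$ modules and an explicit $Sp_{2n}$ to $Sp_{2n-2}\times Sp_2$ branching formula,} Contemp. Math. 490 (2009), 151--155.
\end{thebibliography}
\end{document}
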